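\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\G{\boldsymbol G}
\newcommand\vI{\boldsymbol I}
\newcommand\vS{\boldsymbol S}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\Erw{\mathrm E}
\newcommand\pr{\mathrm P}
\newcommand\Po{\mathrm{Po}}
\newcommand\eul{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand\nix{\,\cdot\,}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\scal[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{A short proof of the Bethe state decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coja-Oghlan and Perkins proved that the Gibbs measure of a sparse random factor graph splits into an arbitrarily slowly growing number of Bethe states, whose messages approximately solve the Belief Propagation equations. We give a short, self-contained proof. Its starting point is that the Bethe formula is exact if each message is computed under a slightly altered measure. A martingale bound then shows that pinning a few random spins removes the effect of the alteration. The proof also gives an explicit error term and shows that the states can be taken from a non-random partition.
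\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The cavity method of statistical physics describes a spin system on a sparse random graph as a mixture of \emph{Bethe states}~\cite{pnas,MM,MP}. Within one such state a small piece of the graph should behave like an isolated tree, on which the rest of the system acts through independent messages. These messages should in turn satisfy the Belief Propagation equations. Coja-Oghlan and Perkins~\cite{Bethe} proved both predictions for all Poisson random factor graphs with a finite set of positive weight functions, at every density and temperature. The purpose of this paper is to give a simpler proof of their theorem.

The idea is easiest to see for the Potts antiferromagnet. Let $\G$ be the multigraph on $\{1,\ldots,n\}$ with $\Po(dn/2)$ edges whose endpoints are independent and uniform. A coloring with $q$ colors has probability $\mu_{\G}(\sigma)$ proportional to $\exp(-\beta H(\sigma))$, where $H(\sigma)$ counts the monochromatic edges. Take a vertex $u$ without a loop, with edges $uy_1,\ldots,uy_b$, and let $S$ be an event that prescribes the colors of some other vertices. If we insert the edges at $u$ one after the other, we obtain the exact formula
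\begin{equation}\label{eq:potts}
\mu_{\G,u}[\omega|S]\propto\prod_{j=1}^b\Bigl(1-(1-\eul^{-\beta})\,\nu^{j,\omega}_{y_j}[\omega|S]\Bigr)
\end{equation}
for the conditional probability that $u$ has color $\omega$. Here $\nu^{j,\omega}$ is the Potts measure on the remaining vertices when $u$ is colored $\omega$ and keeps only its first $j-1$ edges. The Bethe prediction is the same formula with $\nu^{j,\omega}$ replaced by the Potts measure of $\G-u$.

These two measures differ pointwise by a factor that is bounded in terms of $b$ and $\beta$. Moreover, neither of them depends on $y_j$, which is a uniformly random vertex. Think of them as the priors of two observers who watch the colors of random vertices being revealed. Such observers soon agree in their predictions for the next vertex. So if $S$ records the colors of a moderate number of random vertices, the two formulas nearly coincide.

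This argument works for a whole cavity as well as for one vertex. For the Potts model it gives the following special case of Theorem~\ref{thm:main} and Corollary~\ref{cor:BP}; the terms are defined in Section~\ref{sec:states}.

\begin{theorem}
Let $q\geq2$, $d,\beta>0$ and $L=L(n)\to\infty$. There are $\eps=\eps(n)\to0$, $K=K(n)\to\infty$ and $t=t(n)$ with $q^t\leq L$ such that the following holds with probability $1-o(1)$. Classify the colorings by the colors of the vertices $1,\ldots,t$. Apart from classes of total $\mu_{\G}$-mass at most $\eps$, every class is an $(\eps,K)$-Bethe state whose messages form an $\eps$-Belief Propagation fixed point.
\end{theorem}

Section~\ref{sec:merge} contains the estimate about the two observers. In Section~\ref{sec:bethe} we state the general theorem, compare our proof with the original one, and carry it out.

\subsection*{Notation and preliminaries}
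Throughout, $\Omega$ is a finite set of $q\geq2$ spins; for a single spin there is nothing to prove. We write $\cP(\mathcal X)$ for the probability measures on a finite set $\mathcal X$, $\scal f\nu$ for the mean of $f$ under $\nu$, and $\norm\nix$ for the $\ell_1$-norm. If $\nu\in\cP(\Omega^W)$ and $Y$ is a subset of $W$ or a tuple of elements of $W$, then $\nu_Y$ is the joint law of the spins indexed by $Y$, and $\nu_Y[\nix|S]$ is that law given $S$. A term that is conditioned on a null event and weighted by its probability counts as zero.

For $I\subseteq W$ let $\cS_I$ be the partition of $\Omega^W$ into the $q^{|I|}$ \emph{subcubes} on which the spins in $I$ are constant. If $I\subseteq W\subseteq V$, we identify corresponding subcubes of $\Omega^W$ and $\Omega^V$.

We use one elementary inequality. If $p\in\cP(\mathcal X)$ and $A,B:\mathcal X\to[1,\infty)$, then
\begin{equation}\label{eq:normalize}
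\norm{\frac{pA}{\scal Ap}-\frac{pB}{\scal Bp}}\leq\frac{\scal{|A-B|}p+|\scal{A-B}p|}{\scal Ap}\leq2\scal{|A-B|}p.
\end{equation}

\section{Merging under pinning}\label{sec:merge}

\subsection{Two measures on a cube}
Let $W\neq\emptyset$ be a finite set and let $T\geq1$ be an integer. Choose $z_1,\ldots,z_T\in W$ and $\theta\in\{0,\ldots,T-1\}$ uniformly and independently. We call $\vI=\{z_1,\ldots,z_\theta\}$ a \emph{$T$-pinning} of $W$. The next lemma says that two comparable measures, conditioned on the spins in $\vI$, nearly agree on a fresh random tuple of coordinates.

\begin{lemma}\label{lem:merge}
Let $\nu,\nu'\in\cP(\Omega^W)$, where $\nu$ is strictly positive and $\nu'\leq C\nu$. Let $\vI$ be a $T$-pinning of $W$, and let $Y\in W^s$ be uniform and independent of $\vI$. Then
\[
\Erw\sum_{S\in\cS_{\vI}}\nu'(S)\norm{\nu'_Y[\nix|S]-\nu_Y[\nix|S]}\leq\sqrt{sC/T}.
\]
\end{lemma}

\medskip\paragraph{\em Related work}
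Lemma~\ref{lem:merge} is a finite, quantitative form of the `merging of opinions' of Blackwell and Dubins~\cite{BD}, and its proof is the standard second moment bound for a likelihood ratio martingale. Conditioning on a random number of random spins goes back to Montanari~\cite{Montanari} and to Raghavendra and Tan~\cite{RT}. In those papers, and in the pinning lemma of~\cite{CKPZ}, it serves to decorrelate the coordinates of a single measure; see~\cite{MR} and~\cite[Lemma~6.8]{WYYZ} for versions about tuples. The closest statement about factor graphs is~\cite[Lemma~3.1]{BP}. It shows, by means of a regularity lemma, that adding boundedly many constraints to a replica symmetric factor graph barely moves most marginals.

\subsection{Proof of Lemma~\ref{lem:merge}}
For $J\subseteq W$ let $f_J$ be the function that equals $\nu'(S)/\nu(S)$ on each $S\in\cS_J$. This is the conditional expectation under $\nu$ of $\nu'/\nu$ given the spins in $J$. Within a subcube $S\in\cS_{\vI}$, prescribing the spins of $Y$ amounts to choosing a subcube $R\in\cS_{\vI\cup Y}$ with $R\subseteq S$. Hence the sum in the lemma equals
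\[
\sum_{S\in\cS_{\vI}}\ \sum_{R\in\cS_{\vI\cup Y}:R\subseteq S}\left|\nu'(R)-\frac{\nu'(S)}{\nu(S)}\nu(R)\right|
=\scal{|f_{\vI\cup Y}-f_{\vI}|}\nu\leq\scal{f_{\vI\cup Y}^2-f_{\vI}^2}\nu^{1/2},
\]
by Cauchy--Schwarz and the orthogonality of $f_{\vI\cup Y}-f_{\vI}$ to $f_{\vI}$.

Let $h(t)$ be the expectation of $\scal{f_J^2}\nu$ when $J$ consists of $t$ independent uniform samples from $W$. Since $0\leq f_J\leq C$ and $\scal{f_J}\nu=1$, we have $0\leq h\leq C$. Therefore
\[
\Erw\scal{f_{\vI\cup Y}^2-f_{\vI}^2}\nu=\frac1T\sum_{t=0}^{T-1}\bigl(h(t+s)-h(t)\bigr)=\frac1T\sum_{i=0}^{s-1}\bigl(h(T+i)-h(i)\bigr)\leq\frac{sC}T,
\]
and Jensen's inequality completes the proof.\qed

\section{Bethe states}\label{sec:bethe}

\subsection{Factor graph models}
The model and the definitions are those of~\cite{Bethe}. Fix $k\geq2$. A \emph{factor graph} $G$ has a set $V$ of variables and a set $F$ of constraints. Each $a\in F$ carries a tuple $\partial a\in V^k$, which we also read as a set, and a weight function $\psi_a:\Omega^k\to(0,\infty)$. Its \emph{Gibbs measure} is
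\[
\mu_G(\sigma)\propto\psi_G(\sigma)=\prod_{a\in F}\psi_a(\sigma|_{\partial a})\qquad(\sigma\in\Omega^V).
\]
We regard $G$ as a bipartite graph and write $\partial x$ for the set of constraints that contain $x$. Deleting a set $A$ of constraints gives $G-A$. For $U\subseteq V$, the factor graph $G[U]$ consists of $U$ and the constraints $a$ with $\partial a\subseteq U$. The \emph{boundary} $\partial U$ is the set of constraints that meet both $U$ and $V\setminus U$.

Fix $d>0$, a finite set $\Psi$ of weight functions and a distribution $P$ on $\Psi$. The random factor graph $\G$ has the variables $V=\{x_1,\ldots,x_n\}$ and $\Po(dn/k)$ constraints. Each constraint independently receives a uniform tuple from $V^k$ and, independently of that tuple, a weight function drawn from $P$. We write `a.a.s.' for `with probability tending to one as $n\to\infty$'.

\subsection{Bethe states}\label{sec:states}
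A non-empty set $U\subseteq V$ is a \emph{cavity} if
\begin{description}
\item[CAV1] $G[U]$ is acyclic,
\item[CAV2] every $a\in\partial U$ contains exactly one variable of $U$, denoted by $u(a)$, and
\item[CAV3] no two distinct constraints that meet $U$ share a variable outside $U$.
\end{description}
A constraint may list a variable twice. Our proof is valid whether or not this counts as a cycle. Let $\cC(G,l,r)$ be the set of cavities $U$ of size $l$ for which $G[U]$ has $r$ components.

For $\emptyset\neq S\subseteq\Omega^V$ and $a\in\partial x$, the \emph{standard messages} given $S$ are the marginals
\[
\mu_{G,x\to a}[\nix|S]=\mu_{G-a,\,x}[\nix|S],\qquad
\mu_{G,a\to x}[\nix|S]=\mu_{G-(\partial x\setminus a),\,x}[\nix|S].
\]
If $U$ satisfies {\bf CAV2}, the Bethe prediction for its spins and the error of this prediction are
\[
\bar\mu_{G,U}[\tau|S]\propto\mu_{G[U]}(\tau)\prod_{a\in\partial U}\mu_{G,a\to u(a)}[\tau_{u(a)}|S],\qquad
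\Delta_U(S)=\norm{\mu_{G,U}[\nix|S]-\bar\mu_{G,U}[\nix|S]}.
\]
For all other $U$ we put $\Delta_U(S)=0$. The set $S$ is an \emph{$(\eps,\ell)$-Bethe state} if
\begin{equation}\label{eq:state}
\sum_{U\in\cC(G,l,r)}\Delta_U(S)<\eps\,|\cC(G,l,r)|\qquad\text{for all }1\leq r\leq l\leq\ell\text{ with }\cC(G,l,r)\neq\emptyset.
\end{equation}
(Empty classes, for which the inequality would read $0<0$, must be excluded in~\cite{Bethe} as well.)

\begin{theorem}[{\cite[Theorem~3.3]{Bethe}}]\label{thm:main}
Fix $k,\Omega,\Psi,P,d$ and let $L=L(n)\to\infty$. There are $\eps=\eps(n)\to0$ and $K=K(n)\to\infty$ such that a.a.s.\ $\Omega^V$ contains pairwise disjoint non-empty sets $S_1,\ldots,S_N$, $1\leq N\leq L$, for which
\begin{enumerate}[(i)]
\item $\sum_{i=1}^N\mu_{\G}(S_i)\geq1-\eps$, and
\item each $S_i$ is an $(\eps,\ell)$-Bethe state of $\G$ for every $\ell\leq K$.
\end{enumerate}
\end{theorem}

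One step of Belief Propagation turns the standard messages into
\begin{align*}
\hat\mu_{G,x\to a}[\omega|S]&\propto\prod_{c\in\partial x\setminus a}\mu_{G,c\to x}[\omega|S],&
\hat\mu_{G,a\to x}[\omega|S]&\propto\sum_{\tau\in\Omega^{\partial a}:\tau_x=\omega}\psi_a(\tau)\prod_{y\in\partial a\setminus x}\mu_{G,y\to a}[\tau_y|S].
\end{align*}
Let
\[
\Gamma_x(S)=\sum_{a\in\partial x}\Bigl(\norm{\mu_{G,x\to a}[\nix|S]-\hat\mu_{G,x\to a}[\nix|S]}+\norm{\mu_{G,a\to x}[\nix|S]-\hat\mu_{G,a\to x}[\nix|S]}\Bigr).
\]
The messages given $S$ form an \emph{$\eps$-Belief Propagation fixed point} if $\frac1{2n}\sum_{x\in V}\Gamma_x(S)<\eps$.

\begin{corollary}[{\cite[Corollary~3.4]{Bethe}}]\label{cor:BP}
In Theorem~\ref{thm:main} one can also require that
\begin{enumerate}
\item[(iii)] for each $i$ the standard messages given $S_i$ form an $\eps$-Belief Propagation fixed point.
\end{enumerate}
\end{corollary}

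Our proof gives both statements with $\eps=O((\log L)^{-1/5}+n^{-1/10})$, and with all $S_i$ taken from the partition $\cS_{\{x_1,\ldots,x_t\}}$ for a non-random $t=t(n)$.

\medskip\paragraph{\em Discussion and related work}
The proof in~\cite{Bethe} shows that the spins around a deleted cavity are jointly almost independent. It starts from the pairwise pinning lemma of~\cite{CKPZ} and passes to longer tuples through the cut metric. It transfers the result to a uniformly random cavity by coupling two random graph models. A further lemma then derives the Bethe formula from approximate independence and identifies its factors with the standard messages. The sequel~\cite{Lattices} treats random regular factor graphs, with two rounds of pinning.

From~\cite{Bethe} we keep the use of random subcubes as states, and the facts that the outer neighbors of a cavity are uniform and that a few constraints change a Gibbs measure by a bounded factor. None of the four steps just listed is needed. Approximate independence plays no part in our proof of Theorem~\ref{thm:main}. Instead we write the true law of the cavity as an exact product over $\partial U$ and compare each factor directly with a standard message. Telescoping products of this kind are familiar from the correlation decay method~\cite{GK,Weitz}; here Lemma~\ref{lem:merge} takes the place of spatial mixing. Since the comparison applies to each fixed set $U$, a first moment bound and a count of tree components replace the coupling. The results of~\cite{Bethe} on the cut metric itself are of separate interest, and we do not reprove them.

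\subsection{Proofs}
Rescaling a weight function changes none of the measures above. We may therefore assume that all $\psi\in\Psi$ take values in $[1,\kappa]$ for a constant $\kappa$. Assume that $n$ is large, set
\[
T=\left\lfloor\min\{\log_qL,\sqrt n\}\right\rfloor,
\]
and let $\vI$ be a $T$-pinning of $V$, independent of $\G$. Then $T\to\infty$, $|\cS_{\vI}|\leq L$ and $T/n\leq T^{-1/2}$. Given $\G$ and $\vI$, draw $\vS\in\cS_{\vI}$ with probabilities $\mu_{\G}(S)$.

For a fixed set $\emptyset\neq U\subsetneq V$ let $e(U)$ be the number of constraints of $\G[U]$ and let $b(U)=|\partial U|$. These are independent Poisson variables with
\begin{equation}\label{eq:poisson}
\Erw\,e(U)=\frac{d|U|^k}{kn^{k-1}},\qquad\Erw\,b(U)\leq d|U|.
\end{equation}
Let $\cF_U$ be the $\sigma$-algebra that reveals all of $\G$ except for one thing: of the entries of the tuples $\partial a$, $a\in\partial U$, that lie outside $U$, it reveals only the positions. Thus $\cF_U$ determines $\G[U]$, $\G[V\setminus U]$, $b(U)$ and whether {\bf CAV2} holds. Given $\cF_U$, the hidden entries are independent and uniform on $V\setminus U$.

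The first lemma is the main step.

\begin{lemma}\label{lem:cavity}
With $b=b(U)$ we have $\Erw[\Delta_U(\vS)\mid\cF_U]\leq2b\kappa^{4b}\sqrt{k/T}+2T|U|/n$.
\end{lemma}

\begin{proof}
We may assume {\bf CAV2}. Let $W=V\setminus U$. Since $\Delta_U\leq2$, the event that one of $z_1,\ldots,z_T$ lies in $U$ contributes at most $2T|U|/n$. Write $\Erw'$ for the expectation given $\cF_U$ and the complementary event. Under this conditioning $\vI$ is a $T$-pinning of $W$, independent of the hidden entries.

List $\partial U$ as $c_1,\ldots,c_b$ in an $\cF_U$-measurable order. Let $u_j=u(c_j)$, and let $Y_j$ be the tuple of hidden entries of $c_j$. Write $\psi_j(\omega,\sigma)$ for the weight of $c_j$ when $u_j$ has spin $\omega$ and $W$ carries $\sigma\in\Omega^W$. It depends on $\sigma$ only through the spins of $Y_j$. For $\tau\in\Omega^U$ define two measures on $\Omega^W$ by
\[
\nu^{j,\tau}(\sigma)\propto\psi_{\G[W]}(\sigma)\prod_{i<j}\psi_i(\tau_{u_i},\sigma),\qquad\qquad\nu^j=\mu_{\G-\partial u_j,\,W},
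\]
and for $S\in\cS_{\vI}$ put
\[
A_j(\tau)=\scal{\psi_j(\tau_{u_j},\nix)}{\nu^{j,\tau}[\nix|S]},\qquad\qquad
B_j(\tau)=\scal{\psi_j(\tau_{u_j},\nix)}{\nu^{j}[\nix|S]}.
\]

\emph{Two exact formulas.}
Let $Z_j(\tau)$ be the sum of $\psi_{\G[W]}(\sigma)\prod_{i\leq j}\psi_i(\tau_{u_i},\sigma)$ over all $\sigma\in\Omega^W$ in the subcube $S$. Then $Z_j(\tau)/Z_{j-1}(\tau)=A_j(\tau)$, and $Z_0$ does not depend on $\tau$. As $S$ places no condition on $U$,
\begin{equation}\label{eq:true}
\mu_{\G,U}[\tau|S]\propto\mu_{\G[U]}(\tau)Z_b(\tau)\propto\mu_{\G[U]}(\tau)\prod_{j=1}^bA_j(\tau).
\end{equation}
In $\G-\partial u_j$ the variable $u_j$ is isolated, and the standard message from $c_j$ is its marginal after $c_j$ is put back. Hence
\begin{equation}\label{eq:predicted}
\mu_{\G,c_j\to u_j}[\omega|S]\propto\scal{\psi_j(\omega,\nix)}{\nu^j[\nix|S]},\qquad\text{and so}\qquad
\bar\mu_{\G,U}[\tau|S]\propto\mu_{\G[U]}(\tau)\prod_{j=1}^bB_j(\tau).
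\end{equation}
Let $\delta_{j,\tau}(S)=\|\nu^{j,\tau}_{Y_j}[\nix|S]-\nu^j_{Y_j}[\nix|S]\|$. The numbers $A_j(\tau)$ and $B_j(\tau)$ lie in $[1,\kappa]$ and differ by at most $\kappa\,\delta_{j,\tau}(S)$. Therefore \eqref{eq:true}, \eqref{eq:predicted} and \eqref{eq:normalize} give
\begin{equation}\label{eq:deterministic}
\Delta_U(S)\leq2\kappa^b\sum_{\tau\in\Omega^U}\mu_{\G[U]}(\tau)\sum_{j=1}^b\delta_{j,\tau}(S).
\end{equation}

\emph{Comparing the factors.}
Each $\nu^{j,\tau}$ is proportional to $g\,\psi_{\G[W]}$ for some function $1\leq g\leq\kappa^b$. The same is true of $\mu_{G',W}$ whenever $G'$ arises from $\G$ by deleting constraints that meet $U$. Indeed, in that case $g$ is the average over $\tau\sim\mu_{G'[U]}$ of the product of the surviving $\psi_i(\tau_{u_i},\nix)$. Consequently,
\begin{equation}\label{eq:comparable}
\text{any two of these measures, including $\nu^j$ and $\mu_{\G,W}$, agree pointwise up to a factor $\kappa^{2b}$.}
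\end{equation}
Neither $\nu^{j,\tau}$ nor $\nu^j$ involves $c_j$. So if we also condition on all $Y_i$ with $i\neq j$, both measures are fixed, while $Y_j$ is still a uniform tuple of fewer than $k$ elements of $W$. By \eqref{eq:comparable} and Lemma~\ref{lem:merge} with $C=\kappa^{2b}$,
\begin{equation}\label{eq:delta}
\Erw'\delta_{j,\tau}(\vS)=\Erw'\sum_{S\in\cS_{\vI}}\mu_{\G}(S)\delta_{j,\tau}(S)
\leq\kappa^{2b}\,\Erw'\sum_{S\in\cS_{\vI}}\nu^{j,\tau}(S)\delta_{j,\tau}(S)\leq\kappa^{3b}\sqrt{k/T}.
\end{equation}
Inserting \eqref{eq:delta} into \eqref{eq:deterministic} proves the lemma.
\end{proof}

The same comparison yields the Belief Propagation equations. The next lemma is needed only for Corollary~\ref{cor:BP}.

\begin{lemma}\label{lem:BP}
Uniformly in $x\in V$ we have $\Erw\,\Gamma_x(\vS)=O(T^{-1/2})$.
\end{lemma}

\begin{proof}
We use the notation of the previous proof with $U=\{x\}$. Since $\Gamma_x\leq4(e(U)+b(U))$, by \eqref{eq:poisson} the event that $e(U)>0$ or $x\in\{z_1,\ldots,z_T\}$ contributes $O(T/n)$. Outside this event $\partial x=\partial U$. Fix $a\in\partial x$ and list it last, so that $a=c_b$.

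The message $\mu_{\G,x\to a}[\nix|S]$ is proportional to $Z_{b-1}$, and thus to $\prod_{j<b}A_j$. By \eqref{eq:predicted}, its update is proportional to $\prod_{j<b}B_j$. As in \eqref{eq:deterministic} and \eqref{eq:delta},
\begin{equation}\label{eq:BP1}
\Erw'\norm{\mu_{\G,x\to a}[\nix|\vS]-\hat\mu_{\G,x\to a}[\nix|\vS]}\leq2b\kappa^{4b}\sqrt{k/T}.
\end{equation}

For the opposite direction write $Y_b=Y=(y_1,\ldots,y_s)$, $\nu=\nu^b$ and $\eta=\mu_{\G-a,W}$. Neither measure depends on $Y$, and $\mu_{\G,y_i\to a}[\nix|S]=\eta_{y_i}[\nix|S]$. Thus $\hat\mu_{\G,a\to x}[\nix|S]$ is given by the first formula in \eqref{eq:predicted}, with $\nu[\nix|S]$ replaced by $\bar\eta=\bigotimes_{y\in W}\eta_y[\nix|S]$. By \eqref{eq:normalize}, the message and its update are at distance at most $2\kappa\|\nu_Y[\nix|S]-\bar\eta_Y\|$. Replacing the distinct coordinates of $Y$ one at a time gives
\begin{equation}\label{eq:hybrid}
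\norm{\nu_Y[\nix|S]-\bar\eta_Y}\leq\sum_{i=1}^s\ \sum_{R\in\cS_{\{y_1,\ldots,y_{i-1}\}}}\nu[R|S]\,\norm{\nu_{y_i}[\nix|R\cap S]-\eta_{y_i}[\nix|S]};
\end{equation}
a repeated $y_i$ only adds non-negative terms on the right. By \eqref{eq:comparable},
\[
\mu_{\G}(S)\,\nu[R|S]\leq\kappa^{2b}\nu(R)\,\nu[S|R]\qquad\text{and}\qquad\nu[\nix|R]\leq\frac{\kappa^{2b}}{\nu(R)}\,\eta.
\]
Condition on all hidden entries except $y_i$, and apply Lemma~\ref{lem:merge} to $\eta$, $\nu[\nix|R]$ and the single coordinate $y_i$. It shows that at $S=\vS$ the term $(i,R)$ of \eqref{eq:hybrid} has conditional mean at most $\kappa^{3b}\sqrt{\nu(R)/T}$. There are at most $kq^k$ terms, so
\begin{equation}\label{eq:BP2}
\Erw'\norm{\mu_{\G,a\to x}[\nix|\vS]-\hat\mu_{\G,a\to x}[\nix|\vS]}\leq2kq^k\kappa^{3b+1}/\sqrt T.
\end{equation}
Now sum \eqref{eq:BP1} and \eqref{eq:BP2} over the $b$ choices of $a$ and average over $b$, whose exponential moments are bounded by \eqref{eq:poisson}.
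\end{proof}

It remains to bound the right side of \eqref{eq:state} from below. For this we use the classical fact~\cite{ER} that a sparse random graph has linearly many tree components of each fixed size, and we include its proof for the present model.

\begin{lemma}\label{lem:count}
For every fixed $K$ there is $0<\gamma<1$ such that a.a.s.
\[
|\cC(\G,l,r)|\geq\gamma\,n^{\,l-(k-1)e(U)}\qquad\text{for all }1\leq r\leq l\leq K\text{ and all }U\in\cC(\G,l,r).
\]
\end{lemma}

\begin{proof}
A connected factor graph with $m$ constraints has at most $1+(k-1)m$ variables. Call it \emph{full} if equality holds. A full factor graph is a tree, and none of its constraints repeats a variable.

Fix $v=1+(k-1)m\leq K$. For a set $D$ of $v$ variables let $E_D$ be the event that $D$ spans a full component of $\G$. By \eqref{eq:poisson}, $\pr[e(D)=m]=\Theta(n^{1-v})$. Given $e(D)=m$, the graph $\G[D]$ is connected and $b(D)=0$ with probability bounded away from zero. Hence the number of such components has mean $\Theta(n)$. If $D\neq D'$ intersect, then $E_D$ and $E_{D'}$ are disjoint events. Otherwise $\pr[E_D\cap E_{D'}]=\eul^\lambda\pr[E_D]\pr[E_{D'}]$, where $\lambda=O(1/n)$ is the expected number of constraints that meet both sets. So the variance is $O(n)$. By Chebyshev's inequality, a.a.s.\ $\G$ has $\Theta(n)$ full components of each such size $v$.

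Assume this, let $U\in\cC(\G,l,r)$, and let $g$ be the number of full components of $\G[U]$. Each of them contributes $1$ to $l-(k-1)e(U)$, and every other component contributes at most $0$. Thus $g\geq l-(k-1)e(U)$. Replace these $g$ components by distinct full components of $\G$ that have the same sizes and avoid $U$. Removing components of $\G[U]$ from a cavity, or adding tree components of $\G$ to it, preserves {\bf CAV1}--{\bf CAV3}. Hence the result lies in $\cC(\G,l,r)$. There are $\Theta(n^g)$ choices, and each resulting set arises from at most $g!$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:BP}]
Let $\eps=T^{-1/5}$. First fix $K$, take $\gamma$ from Lemma~\ref{lem:count}, and set
\[
X(S)=\sum_{U\subseteq V:\,1\leq|U|\leq K}n^{(k-1)e(U)-|U|}\Delta_U(S)+\frac1n\sum_{x\in V}\Gamma_x(S).
\]
By \eqref{eq:poisson} and the Poisson generating function, $\Erw[n^{(k-1)e(U)}]\leq\exp(dK^k/k)$. Moreover, $e(U)$ is $\cF_U$-measurable and independent of $b(U)$, which has bounded exponential moments. Lemma~\ref{lem:cavity} therefore gives $\Erw[n^{(k-1)e(U)}\Delta_U(\vS)]=O(T^{-1/2})$. There are at most $n^l$ sets $U$ of size $l$, so together with Lemma~\ref{lem:BP} we obtain
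\[
\Erw X(\vS)=O(T^{-1/2}).
\]

Call $S\in\cS_{\vI}$ \emph{good} if $X(S)<\gamma\eps$. By Markov's inequality, the subcubes that are not good have expected $\mu_{\G}$-mass $O(T^{-1/2}/\eps)$. Their mass thus exceeds $\eps$ with probability $O(T^{-1/2}/\eps^2)=o(1)$. Let $S_1,\ldots,S_N$ be the good subcubes. Then a.a.s.\ $1\leq N\leq L$ and (i) holds. Property (iii) is immediate from $X(S_i)<\eps$. On the event of Lemma~\ref{lem:count}, every non-empty class with $l\leq K$ satisfies
\[
\frac1{|\cC(\G,l,r)|}\sum_{U\in\cC(\G,l,r)}\Delta_U(S_i)\leq\frac{X(S_i)}\gamma<\eps,
\]
which is (ii).

We have shown for every fixed $K$ that a.a.s.\ some members of $\cS_{\vI}$ satisfy (i)--(iii). Since $\eps$ and $\vI$ do not depend on $K$, this remains true if $K=K(n)$ tends to infinity slowly enough. Finally, $\vI$ is independent of $\G$, so for each $n$ we can fix a value of $\vI$ whose success probability is at least the average. As the law of $\G$ is invariant under relabeling the variables, we may take this value to be $\{x_1,\ldots,x_t\}$ for some $t=t(n)<T$.
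\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} D.~Blackwell, L.~Dubins: Merging of opinions with increasing information. Ann.\ Math.\ Statist.\ {\bf33} (1962) 882--886.

\bibitem{CKPZ} A.~Coja-Oghlan, F.~Krzakala, W.~Perkins, L.~Zdeborov\'a: Information-theoretic thresholds from the cavity method. Adv.\ Math.\ {\bf333} (2018) 694--795.

\bibitem{BP} A.~Coja-Oghlan, W.~Perkins: Belief Propagation on replica symmetric random factor graph models. Ann.\ Inst.\ Henri Poincar\'e D {\bf5} (2018) 211--249. Numbering as in arXiv:1603.08191.

\bibitem{Bethe} A.~Coja-Oghlan, W.~Perkins: Bethe states of random factor graphs. Comm.\ Math.\ Phys.\ {\bf366} (2019) 173--201. Numbering as in arXiv:1709.03827.

\bibitem{Lattices} A.~Coja-Oghlan, W.~Perkins: Spin systems on Bethe lattices. Comm.\ Math.\ Phys.\ {\bf372} (2019) 441--523.

\bibitem{ER} P.~Erd\H os, A.~R\'enyi: On the evolution of random graphs. Publ.\ Math.\ Inst.\ Hungar.\ Acad.\ Sci.\ {\bf5} (1960) 17--61.

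\bibitem{GK} D.~Gamarnik, D.~Katz: Correlation decay and deterministic FPTAS for counting colorings of a graph. J.\ Discrete Algorithms {\bf12} (2012) 29--47.

\bibitem{pnas} F.~Krzakala, A.~Montanari, F.~Ricci-Tersenghi, G.~Semerjian, L.~Zdeborov\'a: Gibbs states and the set of solutions of random constraint satisfaction problems. Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf104} (2007) 10318--10323.

\bibitem{MR} P.~Manurangsi, P.~Raghavendra: A birthday repetition theorem and complexity of approximating dense CSPs. arXiv:1607.02986 (2016).

\bibitem{MM} M.~M\'ezard, A.~Montanari: Information, physics, and computation. Oxford University Press (2009).

\bibitem{MP} M.~M\'ezard, G.~Parisi: The Bethe lattice spin glass revisited. Eur.\ Phys.\ J.\ B {\bf20} (2001) 217--233.

\bibitem{Montanari} A.~Montanari: Estimating random variables from random sparse observations. Eur.\ Trans.\ Telecommun.\ {\bf19} (2008) 385--403.

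\bibitem{RT} P.~Raghavendra, N.~Tan: Approximating CSPs with global cardinality constraints using SDP hierarchies. Proc.\ 23rd SODA (2012) 373--387.

\bibitem{WYYZ} C.~Wang, Y.~Yin, Y.~Yu, Y.~Zhang: Single-variable connectivity in random $k$-SAT. arXiv:2611.05981 (2026).

\bibitem{Weitz} D.~Weitz: Counting independent sets up to the tree threshold. Proc.\ 38th STOC (2006) 140--149.

\end{thebibliography}

\end{document}
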